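\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\bA{\mathbb{A}}
\def\sM{\mathsf{M}}
\def\sQ{\mathsf{Q}}
\def\sS{\mathsf{S}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\fL{\mathfrak{L}}
\def\gc{\mathfrak{gc}}
\def\la{\lambda}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Ker{\operatorname{Ker}}
\def\Pf{\noindent{\it Proof.}\ \ }
\def\QED{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}{Example}

\begin{document}
\begin{center}
{\bf\Large Irreducible Lie conformal superalgebras\\[4pt] in several variables}
\end{center}
\begin{center}
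Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10pt}

\footnotesize
\noindent{\bf Abstract.}
In 2007, Kolesnikov asked for a description of the irreducible subalgebras of the general Lie conformal algebra in $n$ variables.
The finite ones belong to the theory of finite pseudoalgebras.
In this paper, we determine all the infinite ones, for every $n$, and we solve the same problem for the general Lie conformal superalgebra $\gc^n_{r|s}$.
Up to conjugacy they form four series: general, queer, orthosymplectic and periplectic.
The proof shares two ingredients with an argument of Su and Xia, in which the action of scalar elements controls the polynomial variables and the Skolem-Noether theorem controls the matrices.
Our subalgebras need not contain scalar elements, and we use traces of zero modes in their place.
\vspace{5pt}

\noindent{\bf Key words:} general conformal superalgebra; Lie pseudoalgebra; irreducible subalgebra; regular action; Skolem-Noether theorem

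\noindent{\it Mathematics Subject Classification (2020):} 17B10; 17B65; 17B69; 16R30.

\small
\tableofcontents

\section{Introduction}

Lie conformal (super)algebras are $\C[\partial]$-modules with a bracket that encodes operator product expansions \cite{K1998}.
On replacing $\C[\partial]$ by $H=\C[\partial_1,\ldots,\partial_n]$, one obtains Lie conformal (super)algebras in $n$ variables.
These are the Lie pseudoalgebras of Bakalov, D'Andrea and Kac \cite{BDK2001} over an abelian Lie algebra.
A representation on a free $H$-module of rank $r|s$ is a homomorphism into the general conformal superalgebra $\gc^n_{r|s}$.
One would therefore like to know which subalgebras of $\gc^n_{r|s}$ act irreducibly.

For $s=0$, the finite irreducible subalgebras are the subject of the conformal Cartan-Jacobson theorems of \cite{DK1998} ($n=1$) and \cite[Section~14]{BDK2001} (any $n$).
Work on infinite subalgebras has concentrated on $n=1$, $s=0$.
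There, Boyallian, Kac and Liberati \cite{BKL2003} conjectured a list.
De Sole and Kac \cite{DeK2002} confirmed it for subalgebras normalized by the $\mathfrak{sl}_2$-part of a scalar Virasoro element,
and Zelmanov \cite{Z2003} for simple subalgebras containing ${\rm Cur}\,\mathfrak{sl}_2$.
Kolesnikov \cite{Ko2006} solved the associative analogue.
He then posed the problem of describing the irreducible Lie conformal subalgebras for arbitrary $n$ \cite[Section~5, Problem~2]{Ko2007}.
We know of no classification of infinite irreducible subalgebras, even a conjectural one, for $n\ge2$, or for superalgebras with any $n$.

In this paper, we solve both problems.
Write $\gc^n_{r|s}=\sM[x,y]$, where $\sM=\End\C^{r|s}$, $x$ and $y$ are $n$-tuples of variables, and $\partial_j=x_j-y_j$.
Let $\Gamma={\rm diag}(I_r,-I_s)$, and let $X^t=(\sqrt{-1})^{|X|}X^T$ for a matrix $X$ of parity $|X|\in\{0,1\}$.
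If $r=s$, let $\sQ\subset\sM$ be the algebra of matrices commuting with
$\Pi=\left(\begin{smallmatrix}0&I_r\\ I_r&0\end{smallmatrix}\right)$.
For a subspace $K\subset\C^n$, let $\cO_K$ be the algebra of polynomials on $\C^n$ that are invariant under translations by $K$.
For a left ideal $\cI$ of $\sM\otimes\cO_K$ or $\sQ\otimes\cO_K$, put
$$
\cC(\cI)={\rm span}\,\{h(x-y)W(y)\mid h\in H,\ W\in\cI\}.
$$

\noindent{\bf Main Theorem.}
{\it Let $n\ge1$ and $r+s\ge1$. A subalgebra of $\gc^n_{r|s}$ is infinite and irreducible if and only if,
for some proper subspace $K$ of $\C^n$, it is conjugate to one of the following:
\begin{itemize}\parskip-2pt
\item[\rm(A)] $\cC(\cI)$, where $\cI$ is a graded left ideal of $\sM\otimes\cO_K$ containing $cI_{r+s}$ for some $0\ne c\in\cO_K$;
\item[\rm(Q)] $\cC(\cI)$, where $r=s$ and $\cI$ is a graded left ideal of $\sQ\otimes\cO_K$ with the same property;
\item[\rm(O)] $\{A\in\cC((\sM\otimes\cO_K)P)\mid P(x)A(x,y)=-A(-y,-x)^tP(y)\}$,
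where $P\in\sM\otimes\cO_K$ is even, $\det P\ne0$, and $P(-x)^T=\varepsilon P(x)\Gamma$ for some $\varepsilon\in\C$;
\item[\rm(P)] the same as {\rm(O)}, with $P$ odd.
\end{itemize}}

For $n=1$ and $s=0$, the list reduces to the one proposed in \cite{BKL2003}; nothing about that case is assumed below.
For $n\ge2$, the subspace $K$ and non-principal ideals $\cI$ give subalgebras that have no counterpart in one variable (Remark~\ref{rem-new}).
In the super case, the short list contrasts with the finite situation,
where every irreducible linear Lie superalgebra gives an irreducible current subalgebra.

The proof shares two ingredients with the work of Su and Xia \cite{SX2025}, who obtained semisimplicity criteria for finite $\gc_N$-modules.
They start from a pair of scalar Virasoro elements with regular actions.
Commutators with scalar elements give difference equations that fix the dependence on the polynomial variables.
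What remains is a homomorphism or an anti-homomorphism of matrix algebras, to which they apply the Skolem-Noether theorem.
Like them, we use scalar actions and the Skolem-Noether theorem, though we use none of their statements.
The obstacle is that an irreducible subalgebra $R$ may contain no scalar element at all.
We show that the traces of the zero modes of $R$ nevertheless act as scalar elements on a large subspace of $R$ (Lemma~\ref{lem-regular}).
Differences of these traces let us extract a single associative word, or a word and its reverse, from a long commutator (Proposition~\ref{prop-key}).
The Skolem-Noether theorem then produces the conjugating matrix and the form $P$.
Three older devices also appear: Abel's method of eliminating unknown functions from a functional equation,
Razmyslov's trace identity for Capelli polynomials \cite{Ra1974}, and the extraction of leading coefficients in $\la$, as in \cite{DK1998,BKL2003}.

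Section~2 fixes notation and constructs the four series.
Section~3 proves a density theorem for the values of $R$ at generic points.
Section~4 treats the action of traces, and Section~5 the rigidity of the matrix part.
Section~6 completes the proof and gives two consequences.
Section~7 lists some questions that remain.

\section{Preliminaries}

The ground field is $\C$. ``Graded'' and ``homogeneous'' refer to parity, and brackets of operators are supercommutators.

\subsection{Basic definitions}

Put $E=\C^n$, $\cO=\C[x]$ and $N=r+s$. Let $V=\cO\otimes\C^{r|s}$ be the module of polynomial columns, with $\partial_j$ acting as $x_j$.
For $\la\in E$, put $(\tau_\la f)(x)=f(x+\la)$ and $\Delta_\la f=\tau_\la f-f$.

\begin{defi}\rm
The {\it general conformal superalgebra} $\gc^n_{r|s}$ is the $H$-module $\sM[x,y]$ with the $\la$-bracket
\begin{equation}\label{bracket}
[A\,{}_\la\,B](x,y)=A(x,x+\la)B(x+\la,y)-(-1)^{|A||B|}B(x,y-\la)A(y-\la,y).
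\end{equation}
It acts on $V$ by the operators $A_\la=A(x,x+\la)\tau_\la$.
\end{defi}

For $n=1$, the element $J^k_A$ of \cite{SX2025} is $y^kA$. We have
\begin{equation}\label{sesqui}
[\partial_jA\,{}_\la\,B]=-\la_j[A\,{}_\la\,B],\quad
[A\,{}_\la\,\partial_jB]=(\partial_j+\la_j)[A\,{}_\la\,B],\quad
[A_\la,B_\mu]=[A\,{}_\la\,B]_{\la+\mu}.
\end{equation}

\begin{defi}\rm
A {\it subalgebra} is a graded $H$-submodule $R$ closed under \eqref{bracket} for all $\la\in E$.
It is {\it finite} if it is finitely generated over $H$, and {\it infinite} otherwise.
It is {\it irreducible} if $0$ and $V$ are the only graded $\cO$-submodules of $V$ stable under all $A_\la$, $A\in R$.
Its {\it conjugates} are its images under the automorphisms
$$
A(x,y)\mapsto g(x)^{-1}A(x+\beta,y+\beta)g(y),
$$
where $\beta\in E$ and $g$ is an even invertible element of $\sM[x]$.
\end{defi}

Given $R$, we put
$$
\fL_\la=\{A_\la\mid A\in R\},\qquad \fL=\bigoplus_{\la\in E}\fL_\la .
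$$
By \eqref{sesqui}, $\fL$ is a Lie subalgebra of the associative superalgebra $\bigoplus_\la(\sM\otimes\C(x))\tau_\la$.
We say that $X(x)\tau_\la$ has {\it degree} $\la$.

Throughout, $\sS$ stands for $\sM$ or $\sQ$, $\sS_0$ is its even part, and $I$ is the identity matrix.
As an ungraded algebra, $\sQ$ is a product of two matrix algebras. We use the following elementary facts.
\begin{itemize}\parskip-2pt
\item[(S1)] $\sS X\sS=\sS$ for every non-zero homogeneous $X\in\sS$.
\item[(S2)] The form $\tr(XY)$ is non-degenerate on $\sS$. Here and below, $\tr$ is the ordinary trace.
\item[(S3)] If $\mathcal{J}$ is a proper left ideal of $\sS\otimes\cO_K$, there are $q\in E$ and a column $u\ne0$ with $X(q)u=0$ for all $X\in\mathcal{J}$.
The same holds for right ideals and rows.
\end{itemize}

\subsection{The four series}

We call $A(x,y)$ {\it $K$-invariant} if $A(x+\kappa,y+\kappa)=A(x,y)$ for all $\kappa\in K$.

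\begin{exam}\label{ex-1}\rm
Let $\cI\subset\sS\otimes\cO_K$ be as in (A) or (Q).
For the ordinary matrix product, $\cC(\cI)$ is a left ideal in the algebra of $K$-invariant elements of $\sS[x,y]$.
If $A\in\cC(\cI)$, then $A(x+\la,y)$ and $A(y-\la,y)$ lie in $\cC(\cI)$. Hence $\cC(\cI)$ is a subalgebra.
In these two cases we put $\pi={\rm id}$.
\end{exam}

\begin{exam}\label{ex-2}\rm
We have $(XY)^t=(-1)^{|X||Y|}Y^tX^t$ in $\sM$. For an invertible homogeneous rational matrix $P(x)$, put
$$
A^\dagger(x,y)=P(x)^{-1}A(-y,-x)^tP(y),\qquad
(X(x)\tau_\la)^\dagger=P(x)^{-1}X(-x-\la)^tP(x+\la)\tau_\la .
$$
Then $(A^\dagger)_\la=(A_\la)^\dagger$, and $(XY)^\dagger=(-1)^{|X||Y|}Y^\dagger X^\dagger$ for operators $X,Y$. Moreover,
\begin{equation}\label{square}
A^{\dagger\dagger}=F(x)AF(y)^{-1},\quad\mbox{where}\quad F(x)=P(x)^{-1}P(-x)^T\Gamma .
\end{equation}
Let $P$ be as in (O) or (P), and let $\cI=(\sM\otimes\cO_K)P$. Then $\dagger$ is an $H$-linear involution.
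It preserves $\cC(\cI)$, because it sends a homogeneous element $S(x,y)P(y)$ to a constant multiple of $\Gamma S(-y,-x)^TP(y)$.
In these two cases we put $\pi(X)=X-X^\dagger$.
\end{exam}

Thus each algebra in the Main Theorem has the form $\pi(\cC(\cI))$. We call these algebras {\it classical}.
They are closed under the bracket, because
\begin{equation}\label{pi}
[\pi(X),Y]=\pi([X,Y])\quad\mbox{if $\pi={\rm id}$ or $Y^\dagger=-Y$}.
\end{equation}
For $n=1$ and $s=0$, these constructions are those of \cite{BKL2003}. Related algebras of differential operators on the super circle appear in \cite{CW2003}.

\begin{prop}\label{prop-classical}
A classical subalgebra $\widetilde R=\pi(\cC(\cI))$ is infinite and irreducible.
It is spanned over $H$ by the coefficients of its $\la$-brackets.
\end{prop}

\Pf Take $0\ne c\in\cO_K$ with $cI\in\cI$. For $b\in\cO_K$ and $Z\in\sS$, the algebra $\widetilde R$ contains
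$$
b(y)c(y)Z-b(-x)(c(y)Z)^\dagger,
$$
where the second term is absent if $\pi={\rm id}$.
Polynomials in $\cO_K$ separate the points of $E/K\ne0$.
So the values of $\widetilde R$ at $(p,q)$ fill $\sS$ whenever $c(q)\ne0$ and $p+q\notin K$.
In the same way, one can prescribe values at any finite number of pairs $(p_i,p_i+\la)$ in general position.
Hence the operators $A_\la$, $A\in\widetilde R$, span an infinite-dimensional space, and $\widetilde R$ is infinite.

Let $0\ne v\in V$ be homogeneous. For every $p$, the vectors $(A_\la v)(p)$ span $\C^{r|s}$.
By Nakayama's lemma, $v$ generates $V$. Hence $\widetilde R$ is irreducible.

Finally, let $W\in\cI$ be homogeneous. Choose $c$ as above of very large degree, and put $X=c(y)I$, $Y=c(x)W(y)$. Then
$$
[X\,{}_\la\,Y]=c(x+\la)^2W(y)-c(x)W(y-\la)c(y).
$$
If $\pi\ne{\rm id}$, then $Y^\dagger=W'(x)c(-y)P(y)$ with a polynomial $W'$ independent of $c$.
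So the $\la$-degree of $[X\,{}_\la\,Y^\dagger]$ exceeds $\deg c$ by at most a constant.
Therefore, in $[\pi(X)\,{}_\la\,\pi(Y)]=\pi([X\,{}_\la\,\pi(Y)])$, the coefficient of a leading monomial of $c(\la)^2$ is a non-zero multiple of $\pi(W(y))$.
These elements span $\widetilde R$ over $H$.
\QED

\begin{rema}\label{rem-new}\rm
Let $n=2$ and $r|s=1|0$, so that conjugations are just translations.
The subalgebras $y_1\C[x,y]+y_2\C[x,y]$ and $\C[x_1,y_1,x_2-y_2]$ are infinite and irreducible.
Neither has the form $\C[x,y]P(y)$, and neither is of type (O).
So the list of \cite{BKL2003} does not carry over verbatim to $n\ge2$.
\end{rema}

\subsection{Generic points}

A subalgebra $R$ has countable dimension. Fix a countable algebraically closed field $k\subset\C$ such that $R$ is spanned by the set $R_k$ of its elements with coefficients in $k$.
We may enlarge $k$ to contain any finite set of further constants.

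A tuple of points of $E$ is {\it generic} if all its coordinates are algebraically independent over $k$.
Two generic tuples of the same finite length are related by an automorphism of $\C$ over $k$, and such automorphisms preserve $R$.
A linear system defined over the field generated by a generic tuple is solvable over that field if it is solvable over $\C$.
The solution then gives an identity of rational functions.

We use this in the following form. Let $A\mapsto A'$ be a parity-preserving linear map $R\to\sS[x,y]$ defined over $k$.
Suppose that, for a generic pair $(p,q)$, the values $A(p,q)$ form the space $\sS$, and that $A(p,q)=0$ implies $A'(p,q)=0$. Then
\begin{equation}\label{factor}
A'(x,y)=\psi(x,y)\bigl(A(x,y)\bigr)\quad\mbox{for all }A\in R,
\end{equation}
where $\psi$ is a rational function over $k$ with values in the parity-preserving endomorphisms of $\sS$.

\section{Generic values of an irreducible subalgebra}

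From now until the end of Subsection~\ref{sec-proof}, $R$ is an infinite irreducible subalgebra. We record two consequences of irreducibility.
\begin{itemize}\parskip-2pt
\item[(I1)] No non-zero $v\in V$ is killed by $\fL$.
\item[(I2)] The columns of the matrices $A(x,q)$, for $A\in R$ and $q\in E$, generate $V$ over $\cO$.
In particular, there are no $p\in E$ and row $\xi\ne0$ with $\xi A(p,y)=0$ for all $A\in R$.
\end{itemize}
Indeed, the vectors in (I1) form a proper graded submodule, and the columns in (I2) generate a graded submodule containing $\fL V\ne0$.

\subsection{Products along paths}

If $V$ has no proper non-zero submodule, graded or not, put $\sS=\sM$.

Otherwise, let $U$ be such a submodule. Then $\Gamma U$ is one too, and $U\cap\Gamma U$ and $U+\Gamma U$ are graded. So $V=U\oplus\Gamma U$.
The operator equal to $1$ on $U$ and $-1$ on $\Gamma U$ is an odd $\cO$-linear involution commuting with $\fL$.
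Take the standard basis of the even part of $V$ together with its image under this involution.
In this basis the involution is $\Pi$. So, after a conjugation, $R\subset\sQ[x,y]$. In this case put $\sS=\sQ$.

For $p,q\in E$, let $\mathcal{M}(p,q)\subset\sS$ be the span of all products
\begin{equation}\label{path}
A^1(p,q_1)A^2(q_1,q_2)\cdots A^l(q_{l-1},q),\qquad l\ge2,\ A^i\in R,\ q_i\in E .
\end{equation}

\begin{lemm}\label{lem-paths}
If $p$ is generic and $q$ is generic, then $\mathcal{M}(p,q)=\sS$.
\end{lemm}

\Pf Let $0\ne u\in\C^{r|s}$, and take $u$ homogeneous if $\sS=\sQ$.
There is a homogeneous $A\in R$ with $v=A(x,q)u\ne0$.
Otherwise the matrices $A(x,q)$ would have a common null vector defined over $k(q)$, and clearing denominators would contradict (I1).

The $\cO$-span of all words in $\fL$ of positive length, applied to $v$, is a non-zero submodule. It is graded if $u$ is homogeneous.
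So it equals $V$, and evaluation at $p$ gives $\mathcal{M}(p,q)u=\C^{r|s}$.

Take $q=p$. If $\sS=\sM$, Burnside's theorem gives $\mathcal{M}(p,p)=\sM$.
If $\sS=\sQ$, it shows that the even part of $\mathcal{M}(p,p)$ is $\sQ_0$.
The odd part is a non-zero $\sQ_0$-bimodule, so $\mathcal{M}(p,p)=\sQ$.
In general, $\mathcal{M}(p,q)$ is a non-zero graded bimodule over $\mathcal{M}(p,p)$ and $\mathcal{M}(q,q)$, and (S1) applies.
\QED

\subsection{A density theorem}

Fix an infinite generic sequence $p_0,p_1,\ldots$, and let $\bA\subset E$ be its affine span over $\Q$.
Lines and affine independence in $\bA$ are understood over $\Q$.
Every affine bijection of $\bA$ is induced by an automorphism of $k(p_0,p_1,\ldots)$, and hence by an automorphism of $\C$ over $k$.

We consider matrices with rows and columns indexed by $\bA$ and entries in $\sS$. Denote the matrix units by $e_{pq}$.
For $\la\in\bA-\bA$, let $\overline{\fL}_\la$ consist of the matrices that are supported on the pairs $(p,p+\la)$ and that agree with some $A\in R$ on each finite set of such pairs.
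These spaces are graded, and \eqref{bracket} gives $[\overline{\fL}_\la,\overline{\fL}_\mu]\subset\overline{\fL}_{\la+\mu}$.
A matrix is {\it supported on a line} if both indices of each non-zero entry lie on that line.

The next lemma is the only place where we use that $R$ is infinite.

\begin{lemm}\label{lem-line}
For $p\ne q$ in $\bA$, there is a homogeneous $a\in\overline{\fL}_{q-p}$ with $a(p,q)\ne0$ that is supported on the line through $p$ and $q$.
\end{lemm}

\Pf We may take $(p,q)=(p_0,p_1)$. Put $\la=p_1-p_0$, and suppose that no such $a$ exists.
The space $\overline{\fL}_\la$ is the annihilator of the space of finitely supported linear relations among the values $A(u,u+\la)$, $u\in\bA$.
By duality, there are points $q_1,\ldots,q_m\in\bA$ off the line, and maps $T_j\in\End\sS$, such that
$$
A(p_0,p_0+\la)=\sum_{j=1}^mT_j\bigl(A(q_j,q_j+\la)\bigr)\quad\mbox{for all }A\in R .
$$
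We may take the $T_j$ rational over $k$ in finitely many $p_i$.
Keep $\la$ fixed, and replace $p_0$ and $p_i-p_0$ ($i\ge2$) by variables $x$ and $z_i$.
For $A\in R_k$, the function $F(x)=A(x,x+\la)$ then satisfies
\begin{equation}\label{abel}
F(x)=\sum_{j=1}^mT_j(x,z)\bigl(F(x+c_j\la+\ell_j(z))\bigr),
\end{equation}
where $c_j\in\Q$, and $\ell_j(z)$ is a non-zero $\Q$-linear combination of the $z_i$.

Fix a coordinate $x_l$. Since $\ell_j\ne0$, there is a constant vector field $D_j$ on the $(x,z)$-space that kills $x+\ell_j(z)$ and acts on functions of $x$ as $\partial/\partial x_l$.
Each entry of the $j$-th summand of \eqref{abel} is a combination of finitely many fixed rational functions, with coefficients that are functions of $x+\ell_j(z)$.
Such a combination is killed by a monic polynomial in $D_j$ with rational coefficients, independent of $F$.
Applying a differential operator with rational coefficients leaves the other summands in this same form.

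We can therefore remove the summands one at a time.
The result is a monic linear differential equation in $x_l$, with coefficients in $\C(x,z)$, satisfied by all entries of all the functions $F$.
Its solution space is finite-dimensional over the field of constants, so these entries have bounded degree in $x_l$.

This holds for every $l$, and $\la$ is generic. Hence $R\subset\sum_{|\beta|\le d}Hx^\beta\sM$ for some $d$.
Since $H$ is noetherian, $R$ is finite, a contradiction.
\QED

\begin{theo}\label{thm-density}
We have $Xe_{pq}\in\overline{\fL}_{q-p}$ for all $X\in\sS$ and all $p\ne q$ in $\bA$. Consequently:
\begin{itemize}\parskip-2pt
\item[\rm(1)] For a generic triple $(q_0,q_1,q_2)$ and $X\in\sS$, there is $A\in R$ with $A(q_0,q_1)=X$ and $A(q_2-q_1+q_0,q_2)=0$.
\item[\rm(2)] For a generic tuple $(q_1,\ldots,q_m)$, the map $R\to\sS^m$, $A\mapsto(A(q_i,q_i))_i$, is surjective.
\end{itemize}
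\end{theo}

\Pf Put $J(p,q)=\{X\mid Xe_{pq}\in\overline{\fL}_{q-p}\}$.
Let $a'\in\overline{\fL}_{p_1-p_0}$ be homogeneous and supported on the line $\ell'$ through $p_0,p_1$. Put $X'=a'(p_0,p_1)$.

{\bf Claim.} $X'\sS\subset J(p_0,p_4)$.

By Lemma~\ref{lem-line}, choose a homogeneous $a\in\overline{\fL}_{p_3-p_2}$, supported on the line $\ell$ through $p_2,p_3$, with $X=a(p_2,p_3)\ne0$.
Let $Y$ and $Z$ be products \eqref{path} with homogeneous factors, from $p_1$ to $p_2$ and from $p_3$ to $p_4$ respectively.
Take their intermediate points to be distinct $p_i$ with $i\ge5$.
The steps of the whole path from $p_0$ to $p_4$ are then linearly independent over $\Q$.

Each factor of $Y$ or $Z$ is an entry of a matrix $b_i\in\overline{\fL}_{\nu_i}$ defined by an element of $R$.
Number these matrices $b_1,\ldots,b_m$, taking first the factors of $Y$ from right to left, and then those of $Z$ from left to right.
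Let $T_0\ne\emptyset$ be the set of indices belonging to $Y$.
The commutator
$$
c=[\cdots[[a,b_1],b_2],\ldots,b_m]
$$
has one term for each $T\subset\{1,\ldots,m\}$, in which the $b_i$ with $i\in T$ stand to the left of $a$.
This term has its non-zero rows in $\ell-\sum_{i\in T}\nu_i$ and its non-zero columns in $\ell+\sum_{i\notin T}\nu_i$.

By independence of the steps, $\ell'$ meets none of the column sets.
It meets a row set only for $T=T_0$, and then only in $p_1$. Hence
$$
[a',c]=a'c=\pm X'YXZ\,e_{p_0p_4}.
$$
Tuples of distinct $p_i$ are Zariski dense, since all but finitely many $p_i$ remain jointly generic over any finitely generated extension of $k$.
So $X'YXZ\in J(p_0,p_4)$ for arbitrary intermediate points. The Claim follows from Lemma~\ref{lem-paths} and (S1).

The same argument with left and right exchanged gives $\sS X''\subset J(p_0,p_4)$,
where $X''\ne0$ is the entry at $(p_3,p_4)$ of a matrix from Lemma~\ref{lem-line}.
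Hence $J(p_0,p_4)\sS=\sS$. Applying a field automorphism, we get $J(p_0,p_1)\sS=\sS$.
The Claim for $a'=X'e_{p_0p_1}$, with $X'\in J(p_0,p_1)$, now gives $J(p_0,p_4)=\sS$. Therefore $J(p,q)=\sS$ for all $p\ne q$.

Part (1) is immediate. For (2), use $[Xe_{pq},Ie_{qp}]=Xe_{pp}-Xe_{qq}$, with $q$ outside the given tuple.
\QED

In particular, $R$ spans $\sS\otimes\C(x,y)$ over $\C(x,y)$. This gives a form of Schur's lemma: for an even $F\in\sS\otimes\C(x)$,
\begin{equation}\label{schur}
F(x)A(x,y)=A(x,y)F(y)\ \mbox{ for all }A\in R\quad\Longrightarrow\quad F\in\C I .
\end{equation}

\section{Regular actions}

\subsection{Regular actions of traces}

By \eqref{bracket}, the zero mode of the scalar element $f(y)I$ acts on $\gc^n_{r|s}$ as multiplication by $f(x)-f(y)$.
The following notion plays the part that regular actions of canonical Virasoro elements play in \cite{SX2025}.
It does not require $f(y)I$ to lie in $R$.

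\begin{defi}\rm
A polynomial $f\in\cO$ {\it acts regularly} on a subspace $U\subset\gc^n_{r|s}$ if $(f(y)-f(x))U\subset U$.
\end{defi}

Put $\mathcal{F}=\{\tr A(x,x)\mid A\in R\}$. By Theorem~\ref{thm-density}\,(2), this space is infinite-dimensional.

\begin{lemm}\label{lem-regular}
There is a graded subspace $R^\flat\subset R$ on which every $f\in\mathcal{F}$ acts regularly, and whose values at each generic pair fill $\sS$.
\end{lemm}

\Pf Let $\mathcal{A}\subset(\End\sS)[x,y]$ be the unital $\C$-algebra generated by the zero modes
$$
{\rm ad}_0A:\ B\mapsto A(x,x)B-(-1)^{|A||B|}BA(y,y),\qquad A\in R .
$$
It preserves $R$. By Theorem~\ref{thm-density}\,(2), its value at a generic pair contains all left multiplications and all signed right multiplications of $\sS$.

These operators generate $\End\sS$. For $\sM$, this holds because the sign operator is $B\mapsto\Gamma B\Gamma$.
For $\sQ=\sQ_0\otimes(\C I+\C\Pi)$, the even elements give $\End\sQ_0$, and $\Pi$ gives two anticommuting invertible operators on the second factor.

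Let $d=(\dim\sS)^2$, and consider the Capelli polynomial
$$
{\rm Cap}(u_1,\ldots,u_d)=\sum_{\sigma\in\mathfrak{S}_d}{\rm sgn}(\sigma)\,w_0u_{\sigma(1)}w_1\cdots u_{\sigma(d)}w_d,\qquad u_i,w_i\in\mathcal{A}.
$$
It is not an identity of $\End\sS$: take all the matrix units as the $u_i$, and choose matrix units $w_i$ so that only $\sigma=1$ contributes.
Its values on $\End\sS$ therefore span a non-zero ideal, which is $\End\sS$.
Let $R^\flat$ be the span of all ${\rm Cap}(u_1,\ldots,u_d)B$ with $B\in R$. It is graded and has the required values.

The expression ${\rm Cap}$ is alternating and multilinear on a free $\C[x,y]$-module of rank $d$.
This gives Razmyslov's identity
$$
\sum_{i=1}^d{\rm Cap}(u_1,\ldots,uu_i,\ldots,u_d)=(\dim\sS)\tr(u)\,{\rm Cap}(u_1,\ldots,u_d).
$$
So $R^\flat$ is stable under multiplication by $\tr(u)$ for $u\in\mathcal{A}$.
For even $A$, the trace of ${\rm ad}_0A$ is $N^{-1}(\dim\sS)(\tr A(x,x)-\tr A(y,y))$. Odd matrices have trace zero, and the lemma follows.
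\QED

\begin{lemm}\label{lem-K}
The unital algebra $\cO'$ generated by all $\Delta_\la f$, for $\la\in E$ and $f\in\mathcal{F}$, equals $\cO_K$ for a proper subspace $K\subset E$.
\end{lemm}

\Pf The algebra $\cO'$ is stable under translations, and hence under partial derivatives.
Choose coordinates $(x',x'')$ such that $x'$ is a basis of the linear forms in $\cO'$.
Suppose that $b\in\cO'\setminus\C[x']$ has minimal degree.
All its partial derivatives lie in $\C[x']$, so $b=b_0(x')+\sum c_ix''_i$ with constants $c_i$.
Then $0\ne\sum c_ix_i''\in\cO'$, a contradiction.
Thus $\cO'=\C[x']$. Since $\mathcal{F}$ contains a polynomial of degree at least two, $\cO'\ne\C$.
\QED

Fix $f=(f_1,\ldots,f_e)$, with $f_i\in\mathcal{F}$, such that the $\Delta_\la f_i$ generate $\cO_K$. We may assume that $f$ and $K$ are defined over $k$. Then:
\begin{itemize}\parskip-2pt
\item[(F1)] If $\Delta_\la f(p)=\Delta_\la f(q)$ for all $\la$, then $p-q\in K$.
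\item[(F2)] If $(\la,\gamma)$ is a generic pair, then $\Delta_\la f(x+\gamma)\ne\Delta_\la f(x)$.
\end{itemize}
For (F2), equality would hold for all $(\la,\gamma)$, which would force $\cO_K=\C$.

Call $\alpha\in E$ a {\it center} if $f(x)+f(\alpha-x)$ is constant. By (F1), two centers are congruent modulo $K$.
If a center exists, we translate $R$ so that $0$ is a center. In that case
\begin{equation}\label{odd}
\Delta_\la f(-x-\la)=\Delta_\la f(x).
\end{equation}

\subsection{Separation of words}

Put $\fL^\flat_\la=\{A_\la\mid A\in R^\flat\}$. This space is stable under left multiplication by each $\Delta_\la f_i$.
For $b\in\cO$, put $b^*(x)=b(-x)$. From here on, $\la_1,\la_2,\ldots$ denote points of $E$.

\begin{prop}\label{prop-key}
There is $m\ge3$ such that, for each generic tuple $(\la_1,\ldots,\la_m)$, some $0\ne\varphi\in\cO_K$ has the following property.
Let $b\in\varphi\cO_K$, and let $X_{m-1}\in\fL_{\la_{m-1}}$ and $X_j\in\fL^\flat_{\la_j}$ $(j\ne m-1)$ be homogeneous. Then
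\begin{equation}\label{key}
b\,X_1\cdots X_m+\eta\,X_m\cdots X_1\,b^*\in\fL .
\end{equation}
Here $\eta=0$ if there is no center. Otherwise, $\eta=\pm1$ is the sign of the word $X_m\cdots X_1$ in the expansion of $[\cdots[[X_1,X_2],X_3],\ldots,X_m]$.
\end{prop}

\Pf The span $\mathcal{D}$ of all $\Delta_\la f_i$ is finite-dimensional. Take $m=\dim\mathcal{D}+2$.
Then the $\Delta_{\gamma_j}f_i$ span $\mathcal{D}$ for some tuple $(\gamma_1,\ldots,\gamma_{m-2})$, and hence for every generic one.

The commutator in the statement is $\sum_T\pm w_T$. Here $T$ runs over the subsets of $\{2,\ldots,m\}$, and $w_T$ is the word in which the letters indexed by $T$ were attached on the left.
Let $\gamma_j^T$ be the sum of the degrees of the letters to the left of $X_j$ in $w_T$.

Let $Z$ be the polynomial ring in variables $t_{ji}$, with $1\le j\le m$, $j\ne m-1$ and $1\le i\le e$. Let $Z'$ be the subring generated by those with $j\le m-2$. Define
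$$
\theta_T:\ Z\to\cO_K,\qquad t_{ji}\mapsto\Delta_{\la_j}f_i(x+\gamma^T_j).
$$
Multiply the $X_j$ by monomials in the $\Delta_{\la_j}f_i$ before taking the commutator. This gives
\begin{equation}\label{words}
\sum_T\pm\,\theta_T(z)\,w_T\in\fL\qquad\mbox{for all }z\in Z .
\end{equation}

{\bf Claim 1.} $\theta_T(Z')=\cO_K$ for every $T$.

The letters $X_1,\ldots,X_{m-2}$ form a block of $w_T$. The partial sums $\gamma_1,\ldots,\gamma_{m-2}$ of the degrees within this block form a generic tuple.
Telescoping sums show that $\theta_T(Z')$ contains all $\Delta_{\gamma_j}f_i(x+\gamma)$, where $\gamma$ is the total degree to the left of the block.
These polynomials generate $\cO_K$.

{\bf Claim 2.} If $\Ker\theta_T=\Ker\theta_\emptyset$, then either $T=\emptyset$, or a center exists and $T=\{2,\ldots,m\}$.

Put $T'=T\setminus\{m\}$, $\nu=\la_1+\cdots+\la_{m-1}$ and $\mu=\la_m$.
On $Z'$, the map $\theta_T$ equals $\theta_{T'}$ if $m\notin T$, and $\tau_\mu\theta_{T'}$ if $m\in T$.
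So the restrictions of $\theta_{T'}$ and $\theta_\emptyset$ to $Z'$ are surjections with the same kernel, both defined over $k'=k(\la_1,\ldots,\la_{m-1})$.
Hence there is a polynomial automorphism $\vartheta$ of $E/K$, defined over $k'$, such that
\begin{equation}\label{theta}
\theta_{T'}(z)(\vartheta x)=\theta_\emptyset(z)(x),\qquad z\in Z'.
\end{equation}
By Claim~1, each $t_{mi}$ is congruent to an element of $Z'$ modulo the common kernel. It follows that
\begin{equation}\label{last}
\Delta_\mu f(x+\nu)=
\left\{\begin{array}{ll}
\Delta_\mu f(\vartheta x+\nu),&\mbox{if }m\notin T,\\[3pt]
\Delta_\mu f(\vartheta x-\mu),&\mbox{if }m\in T.
\end{array}\right.
\end{equation}
Since $\mu$ is generic over $k'$, \eqref{last} holds for all $\mu\in E$.

If $m\notin T$, then $\vartheta={\rm id}$ by (F1). Now \eqref{theta} for $z=t_{1i}$ says that $\Delta_{\la_1}f$ is invariant under translation by $\sum_{j\in T}\la_j$.
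By (F2), $T=\emptyset$.

If $m\in T$, then \eqref{last} says that $f(x+\nu+\mu)+f(\vartheta x-\mu)$ does not depend on $\mu$, for any lifts of $x$ and $\vartheta x$ to $E$.
So $x+\nu+\vartheta x$ is a center. By our normalization, $\vartheta x=-x-\nu$ in $E/K$.
Now \eqref{theta} for $z=t_{1i}$, together with \eqref{odd}, says that $\Delta_{\la_1}f$ is invariant under translation by the sum of the $\la_j$ with $2\le j\le m-1$ and $j\notin T$.
By (F2), $T=\{2,\ldots,m\}$. This proves Claim~2.

Consider the sets $T$ not named in Claim~2. For these we have $\Ker\theta_T\not\subset\Ker\theta_\emptyset$, because a surjective endomorphism of $\cO_K$ is injective.
Since $\Ker\theta_\emptyset$ is prime, some $z_0$ lies in all their kernels and has $\varphi:=\theta_\emptyset(z_0)\ne0$.
For $z\in z_0Z$, only the terms named in Claim~2 survive in \eqref{words}.

Finally, suppose that $0$ is a center and $T=\{2,\ldots,m\}$. Then \eqref{odd} gives
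$\theta_T(z)(x)=\theta_\emptyset(z)(-x-\la_1-\cdots-\la_m)$, that is, $\theta_T(z)w_T=w_T\,\theta_\emptyset(z)^*$.
So \eqref{words} becomes \eqref{key}, with $b=\theta_\emptyset(z)$.
\QED

\section{Rigidity of the matrix part}

\subsection{Homomorphisms and derivations depending on two points}

We need the Skolem-Noether theorem in the following form.

\begin{lemm}\label{lem-SN}
Let $\psi(x,y)$ be a rational function with values in the parity-preserving endomorphisms of $\sS$.
\begin{itemize}\parskip-2pt
\item[\rm(1)] Suppose that $\psi$ is invertible and $\psi(x,z)(XY)=\psi(x,y)(X)\,\psi(y,z)(Y)$.
Then $\psi(x,y)(X)=G(x)\zeta(X)G(y)^{-1}$, where $G\in\sS_0\otimes\C(x)$ and $\zeta$ is a parity-preserving automorphism of $\sS$.
If $\sS=\sM$, then $\psi(x,y)(X)=P(x)XP(y)^{-1}$ for a homogeneous rational matrix $P$.
\item[\rm(2)] Suppose that $\psi(x,z)(XY)=\psi(x,y)(X)\,Y+X\,\psi(y,z)(Y)$.
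Then $\psi(x,y)(X)=\omega(x)X-X\omega(y)$ for some $\omega\in\sS_0\otimes\C(x)$.
\end{itemize}
\end{lemm}

\Pf (1) Put $G(x,y)=\psi(x,y)(I)$. Taking $X=I$ shows that $G(x,y)$ is invertible, and $G(x,z)=G(x,y)G(y,z)$.
Fixing a general $z$ gives $G(x,y)=G(x)G(y)^{-1}$.
The map $\zeta=G(x)^{-1}\psi(x,y)(\,\cdot\,)G(y)$ satisfies the same equation as $\psi$ and fixes $I$.
Taking $X=I$, and then $Y=I$, shows that $\zeta$ is independent of both points. So it is an automorphism of $\sS$.

If $\sS=\sM$, the Skolem-Noether theorem shows that $\zeta$ is conjugation by some matrix.
That matrix is homogeneous, because $\zeta$ commutes with conjugation by $\Gamma$.

(2) In the same way, $\psi(x,y)(I)=\omega_1(x)-\omega_1(y)$ with $\omega_1$ even.
After subtracting $X\mapsto\omega_1(x)X-X\omega_1(y)$, we are left with a constant parity-preserving derivation of the semisimple algebra $\sS$.
It is the commutator with an element of $\sS$, which we may replace by its even part.
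\QED

\subsection{Removing the directions in $K$}

\begin{prop}\label{prop-gauge}
There is an invertible $g\in\sS_0[x]$ such that all elements of $g(x)^{-1}Rg(y)$ are $K$-invariant.
\end{prop}

\Pf Let $\kappa\in K$ have coordinates in $k$. Let $D$ be the derivative along $\kappa$; on functions of $(x,y)$, it moves both points.
By Lemma~\ref{lem-K}, $D$ sends every element of $\mathcal{F}$ to a constant.

{\bf Claim 1.} There is $\omega\in\sS_0\otimes\C(x)$ with $DA=\omega(x)A-A\omega(y)$ for all $A\in R$.

In the notation of Proposition~\ref{prop-key}, put $\nu=\la_1+\cdots+\la_m$, $C=\varphi X_1\cdots X_m$ and $C'=\eta X_m\cdots X_1\varphi^*$.
Then $bC+C'b^*\in\fL_\nu$ for all $b\in\cO_K$.
Take its commutator with $B_{-\nu}$, for a homogeneous $B\in R$, and then the trace. We get
$$
G_b(x)\mp G_b(x-\nu)\in\mathcal{F},\qquad
G_b(x)=b(x)\tr(CB_{-\nu})+b(-x-\nu)\tr(C'B_{-\nu}).
$$
So $DG_b(x)\mp DG_b(x-\nu)$ takes the same value at any two points $p,p'$.
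Since $Db=0$, this equation involves $b$ only through its values at $p$, $p-\nu$, $-p-\nu$, $-p$ and at the four corresponding points for $p'$.
For general $p,p'$, we can choose $b$ equal to $1$ at $p$ and $0$ at the other seven points. Hence
$$
D\tr(CB_{-\nu})=0 .
$$
At a sufficiently generic $p$, the coefficient matrices of the operators $C$ span $\sS$.
By (S2) and the Leibniz rule, $B(p+\nu,p)=0$ therefore implies $(DB)(p+\nu,p)=0$.
By \eqref{factor}, $DA=\psi(A)$ for a rational $\psi$.

Let $(q_0,q_1,q_2)$ be generic, and put $\la=q_1-q_0$. Let $X,Y\in\sS$ be homogeneous.
Choose a homogeneous $A$ as in Theorem~\ref{thm-density}\,(1), and a homogeneous $B$ with $B(q_1,q_2)=Y$.
Both $A$ and $DA=\psi(A)$ vanish at $(q_2-\la,q_2)$.
Evaluating $[A\,{}_\la\,B]$ and its derivative at $(q_0,q_2)$ gives
$$
\psi(q_0,q_2)(XY)=\psi(q_0,q_1)(X)\,Y+X\,\psi(q_1,q_2)(Y).
$$
Claim~1 now follows from Lemma~\ref{lem-SN}\,(2).

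By Claim~1, $\nabla=D-\omega$ commutes with $\fL$ on rational columns.
The set $\{v\in V\mid\nabla v\in V\}$ is a non-zero graded submodule, so it equals $V$. Thus $\omega$ is a polynomial.
Let $\nabla_1,\ldots,\nabla_d$ correspond to a basis $\kappa_1,\ldots,\kappa_d$ of $K$.

{\bf Claim 2.} The $\nabla_j$ commute, and they become locally nilpotent on $V$ after we subtract suitable constants.

Take $A\in R$ with $\det A\ne0$, and a homogeneous $0\ne v\in V$.
For any word $w$ in the $\nabla_j$, we have $A_\la(wv)=w(A_\la v)$.
The right side has $\la$-degree bounded independently of $w$.
So $A(x,y)(wv)(y)$ has bounded $y$-degree, and multiplying by the adjugate of $A$ bounds the degree of $wv$.
Hence the $wv$ span a finite-dimensional space $U$ that is stable under all $\nabla_j$.

By \eqref{schur}, $[\nabla_i,\nabla_j]$ is a constant, and its trace on $U$ shows that it is zero.
After subtracting constants, we may assume that all $\nabla_j$ kill some non-zero vector of $U$.
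The vectors killed by a power of each $\nabla_j$ then form a non-zero graded submodule, which must be $V$. This proves Claim~2.

Choose linear forms $u_i$ with $u_i(\kappa_j)=\delta_{ij}$. Then $\cO=\cO_K[u_1,\ldots,u_d]$ and $[\nabla_j,u_i]=\delta_{ij}$.
Let $V^\nabla=\bigcap_j\Ker\nabla_j$. By Claim~2 and the algebraic Stone-von Neumann theorem, $V=\C[u_1,\ldots,u_d]\otimes V^\nabla$.
So $V^\nabla$ maps isomorphically onto $V/\sum u_iV=\cO_K\otimes\C^{r|s}$.
This map commutes with $\Gamma$, and also with $\Pi$ if $\sS=\sQ$.

The preimages of the standard basis are therefore the columns of an invertible $g\in\sS_0[x]$.
It satisfies $Dg=\omega g$ for each $\kappa_j$. By Claim~1, $D(g(x)^{-1}Ag(y))=0$.
\QED

This conjugation does not change $\mathcal{F}$, $K$ or the centers. So from now on we assume that all elements of $R$ are $K$-invariant, that is,
$$
\fL_\la\subset\cS_\la:=(\sS\otimes\cO_K)\tau_\la .
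$$

\subsection{The classical algebra containing $R$}

Let $\cI$ be the left ideal of $\sS\otimes\cO_K$ generated by all $A(y-\la,y)$, for $A\in R$ and $\la\in E$.
It is graded. It contains a matrix with non-zero determinant, and hence a non-zero scalar matrix.
Expanding $A(y-\la,y)$ in powers of $\la$ shows that $R\subset\cC(\cI)$.

\begin{prop}\label{prop-form}
There is a classical subalgebra $\widetilde R=\pi(\cC(\cI))$ containing $R$ such that, for generic $\nu$, the $\cO_K$-module
$$
\cP_\nu=\{X\in\cS_\nu\mid\pi(bX)\in\fL\mbox{ for all }b\in\cO_K\}
$$
has the same rank as $\cS_\nu$.
\end{prop}

\Pf We use Proposition~\ref{prop-key} with $\nu=\la_1+\cdots+\la_m$. Let $(p,q)$ be a generic pair.

{\bf Case 1.} There is no center. Take $\pi={\rm id}$. The elements $\varphi X_1\cdots X_m$ lie in $\cP_\nu$ and span a submodule of full rank.

{\bf Case 2.} The point $0$ is a center, and some $A\in R$ has $A(-q,-p)=0\ne A(p,q)$.

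Again take $\pi={\rm id}$. We may assume that $A$ is homogeneous. Put $\la=\la_{m-1}$.
As $B$ runs over the elements of $R$ of the same parity as $A$, the pairs $(B(x,x+\la),B(-x-\la,-x))$ have larger rank over $\cO_K$ than their second components.
So there are $b_j\in\cO_K$, and $Y_j\in\fL_\la$ of this parity, with
$$
Y:=\sum_jb_jY_j\ne0,\qquad\sum_jY_jb_j^*=0 .
$$
Put $\gamma=\la_1+\cdots+\la_{m-2}$. Apply \eqref{key} with $X_{m-1}=Y_j$ and with $b\,\tau_\gamma(b_j)$ in place of $b$, and sum over $j$.
The reversed words cancel, because $X_{m-2}\cdots X_1(\tau_\gamma b_j)^*=b_j^*X_{m-2}\cdots X_1$.
Hence $\varphi X_1\cdots X_{m-2}YX_m\in\cP_\nu$. By (S1), these elements span a submodule of full rank.

{\bf Case 3.} The point $0$ is a center, and $A(-q,-p)=0$ implies $A(p,q)=0$.

The converse implication also holds, since $(-q,-p)$ is generic.
The map $A\mapsto\widehat A(x,y)=-A(-y,-x)^t$ is an automorphism of the conformal superalgebra $\sS[x,y]$.
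By \eqref{factor}, $\widehat A=\psi(A)$ on $R$, with $\psi$ invertible.
Choose $A$ and $B$ as at the end of the proof of Claim~1 in Proposition~\ref{prop-gauge}, and evaluate
$\widehat{[A\,{}_\la\,B]}=[\widehat A\,{}_\la\,\widehat B]$ at $(q_0,q_2)$.
This shows that $\psi$ satisfies the hypothesis of Lemma~\ref{lem-SN}\,(1).

Suppose that $\sS=\sQ$. The odd central elements with square $I$ are $\pm\Pi$, so $\zeta(\Pi)=c\,\Pi$ with $c=\pm1$.
Choose an even $A$ and an odd $B$ in $R$ with $B(p,q)=A(p,q)\Pi\ne0$.
Then $\widehat B(p,q)=c\,\widehat A(p,q)\Pi$, that is,
$$
B(-q,-p)=-c\sqrt{-1}\,A(-q,-p)\Pi .
$$
Repeating the argument at $(-q,-p)$ gives $B(p,q)=-A(p,q)\Pi$, a contradiction.

Hence $\sS=\sM$, and there is a homogeneous rational matrix $P$ with
\begin{equation}\label{form}
P(x)A(x,y)=\widehat A(x,y)P(y),\quad\mbox{that is,}\quad A^\dagger=-A\qquad(A\in R).
\end{equation}
We check that $P$ is as in (O) or (P), and that it generates $\cI$.
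\begin{itemize}\parskip-2pt
\item By \eqref{form}, $P(x)A(x,y)$ is polynomial in $x$. By (I2), $P$ is a polynomial.
\item For $\kappa\in K$, the matrix $P(x+\kappa)$ also satisfies \eqref{form}.
By \eqref{schur} it is a constant multiple of $P(x)$, and the leading terms show that the constant is $1$.
\item Since $A^{\dagger\dagger}=A$ on $R$, \eqref{square} and \eqref{schur} give $P(-x)^T=\varepsilon P(x)\Gamma$.
\item The matrix $S_A=AP(y)^{-1}=P(x)^{-1}\widehat A$ is polynomial in $x$ and in $y$, and so it is a polynomial. It is $K$-invariant.
If the $S_A(y-\la,y)$ generated a proper left ideal, (S3) would give $q'\in E$ and $u\ne0$ with $\widehat A(x,q')u=0$ for all $A$.
Then $u^TA(-q',y)=0$ for all $A$, contrary to (I2). Hence $\cI=(\sM\otimes\cO_K)P$.
\end{itemize}
Take $\pi(X)=X-X^\dagger$. Then $A=\pi(A/2)\in\widetilde R$ for $A\in R$.
We have $X_j^\dagger=-X_j$, so induction on $m$ gives $\eta X_m\cdots X_1=-(X_1\cdots X_m)^\dagger$.
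Also $b^\dagger=b^*$. Thus the element \eqref{key} is $\pi(bX_1\cdots X_m)$, and we conclude as in Case~1.
\QED

\section{Classification of infinite irreducible subalgebras}

\subsection{Proof of the Main Theorem}\label{sec-proof}

Proposition~\ref{prop-classical} shows that the listed algebras are infinite and irreducible, and conjugation preserves both properties.
For the converse, we keep the normalizations of Sections 3--5. It remains to prove the following.

\begin{theo}
In Proposition~\ref{prop-form}, we have $R=\widetilde R$.
\end{theo}

\Pf Enlarge $k$ so that $\pi$ and $\widetilde R$ are defined over it.
Call $h\in\cO_K$ a {\it conductor} for $\nu$ if $h\cS_\nu\subset\cP_\nu$.
By Proposition~\ref{prop-form}, a generic $\nu$ has a non-zero conductor.
So some generic pair $(p,q)$ admits a conductor for $q-p$ that does not vanish at $p$.
By applying field automorphisms, we see that every generic pair does.

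{\bf Claim 1.} Let $X\in\cP_\nu$ and $Y\in\fL_\la$, and let $h$ be a conductor for $\la+\nu$. Then
$$
\tau_\la(h)\,YX\in\cP_{\la+\nu},\qquad\tau_{-\la}(h)\,XY\in\cP_{\la+\nu}.
$$

We may take $X$ and $Y$ homogeneous. By \eqref{pi}, for all $b\in\cO_K$,
$$
\pi(bXY)\mp\pi(\tau_\la(b)YX)=[\pi(bX),Y]\in\fL .
$$
If $h$ divides $b$, the first term lies in $\fL$, and hence so does the second.
If $\tau_{-\la}(h)$ divides $b$, the second term lies in $\fL$, and hence so does the first. This proves Claim~1.

{\bf Claim 2.} For generic $\mu$ and all $W\in\cI$, we have $W(x+\mu)\tau_\mu\in\cP_\mu$.

Fix a conductor $h\ne0$ for $\mu$, and an arbitrary point $p\in E$. Make the following choices in order:
\begin{itemize}\parskip-2pt
\item a point $q'$, generic over the field generated by $k$, $\mu$, $p$ and the coefficients of $h$;
\item a conductor $h_2\ne0$ for $q'-p$;
\item a point $p'$, generic over all the preceding data;
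\item a conductor $h_1$ for $q'-p'$ with $h_1(p')\ne0$.
\end{itemize}
Put $\la=p'-p$ and $\la'=p+\mu-q'$. Let $A,B\in R$ and $Z\in\sS$.
Starting from $h_1Z\tau_{q'-p'}\in\cP_{q'-p'}$ and applying Claim~1 twice, we get
$$
\tau_{-\la'}(h)\,\tau_\la(h_1h_2)\cdot A(x,x+\la)\,Z\,B(x+\mu-\la',x+\mu)\,\tau_\mu\in\cP_\mu .
$$
At $p$, the scalar factor takes the value $h(q'-\mu)h_1(p')h_2(p')\ne0$. Hence
\begin{equation}\label{local}
A(x,x+\la)\,Z\,B(x+\mu-\la',x+\mu)\,\tau_\mu
\end{equation}
lies in the localization of $\cP_\mu$ at the image of $p$ in $E/K$.

The pairs $(\la,\la')$ obtained in this way are Zariski dense, and \eqref{local} is polynomial in $(\la,\la')$.
So the same holds for all $\la,\la'$. As $p$ is arbitrary, \eqref{local} lies in $\cP_\mu$.
By (I2) and (S3), the matrices $A(x,x+\la)$ generate $\sS\otimes\cO_K$ as a right ideal.
Claim~2 follows from the definition of $\cI$.

Let $A\in\widetilde R$ have coefficients in $k$. By Claim~2, $A_\mu\in\fL_\mu$ for generic $\mu$.
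So $A(x,x+\mu)$ is a $k(\mu)$-linear combination of matrices $B(x,x+\mu)$ with $B\in R_k$.
Clearing denominators gives $h(\partial)A\in R$ for some $0\ne h\in H$. Thus $\widetilde R/R$ is a torsion $H$-module.

Now let $A,B\in\widetilde R$, and choose $h,h'\ne0$ with $h(\partial)A\in R$ and $h'(\partial)B\in R$. By \eqref{sesqui},
$$
h(-\la)\,h'(\partial+\la)\,[A\,{}_\la\,B]=0\quad\mbox{in }(\widetilde R/R)[\la].
$$
For a degree-compatible order on monomials in $\la$, the leading coefficient of $h(-\la)h'(\partial+\la)$ is a non-zero number.
So multiplication by this polynomial is injective, and $[A\,{}_\la\,B]\in R[\la]$.
By the last assertion of Proposition~\ref{prop-classical}, $\widetilde R\subset R$.
\QED

\subsection{Two consequences}

By analogy with \cite{SX2025}, call $(y_j+a\partial_j+b)I$, with $a,b\in\C$, a {\it canonical Virasoro element in the direction $j$}.
Pairs of such elements single out the two largest algebras of types (A) and (Q).

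\begin{coro}
Let $R$ be an infinite irreducible subalgebra that contains two different canonical Virasoro elements in each direction.
Then $R=\gc^n_{r|s}$, or $r=s$ and $R$ is conjugate to $\sQ[x,y]$.
\end{coro}

\Pf A difference of two such elements is $h(\partial)I$ with $h\ne0$.
Conjugate $R$ to a classical algebra $\widetilde R$, and let $G=g(x)^{-1}g(y)$ be the image of $I$. Then $h(\partial)G\in\widetilde R$.

In types (O) and (P), this would give $G^\dagger=-G$, which fails at $x=y$. So $\widetilde R=\cC(\cI)$.
The quotient $\sM[x,y]/\cC(\cI)$ is free over $H$, so $G\in\cC(\cI)$. Hence $I=G(y,y)\in\cI$.

For each $j$, both $G$ and some $(y_j+a\partial_j+b')G$ are $K$-invariant. So $K=0$, and $\widetilde R=\sS[x,y]$.
\QED

\begin{coro}
Let $R$ be an infinite simple Lie conformal superalgebra over $\C[\partial]$.
If $R$ has a non-trivial finite module, then $R$ is isomorphic to an algebra of type {\rm(A)}, {\rm(Q)}, {\rm(O)} or {\rm(P)} with $n=1$.
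\end{coro}

\Pf Torsion modules are trivial, by the leading coefficient argument just used.
Since $R$ is perfect, an extension of trivial modules is trivial.
So a non-trivial finite module $M$ of minimal rank may be taken free.

Let $M'\ne0$ be a graded submodule. If it had smaller rank than $M$, then $M'$ and $M/M'$ would both be trivial, which is impossible.
So $M/M'$ is torsion, and $M'$ contains the submodule $M_0$ generated by the coefficients of all $A_\la v$.
Thus $M_0$ is free, non-trivial and irreducible. It is faithful because $R$ is simple, and the Main Theorem applies.
\QED

\section{Open problems}

We close with three questions that the Main Theorem leaves open.

{\rm(I)} \ Classify the infinite irreducible subalgebras of $\gc\,V$ over $H=U(\mathfrak{d})$, for a non-abelian Lie algebra $\mathfrak{d}$ and any finite $H$-module $V$.

Our proof treats free modules, and it evaluates at points of ${\rm Spec}\,H$. This step has no direct analogue when $H$ is not commutative.

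{\rm(II)} \ Find normal forms for the matrices $P$ in types (O) and (P).

Conjugation by $g$ replaces $P(x)$ by $g(-x)^TP(x)g(x)$.
For $n\ge2$, this is a congruence problem for hermitian matrices over a polynomial ring in several variables, which we have not addressed.

{\rm(III)} \ Find semisimplicity criteria, in the sense of \cite{SX2025}, for finite modules over the four series.

\end{document}
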